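\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}[theorem]{Step}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}

\title{A short proof of the Mori--\v Semrl theorem on continuous coexistency preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mori and \v Semrl showed that, in finite dimension at least two, a continuous map on the effect algebra that preserves coexistency in both directions is a unitary or antiunitary conjugation, possibly followed by the orthocomplementation. We give a short proof that treats all dimensions together. It rests on one $2\times2$ determinant, the invariance of domain theorem, and Wigner's theorem. No earlier result on coexistency is assumed.
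\end{abstract}

\section{Introduction and statement of the main result}

In Ludwig's approach to quantum measurement \cite{Lud}, a yes--no experiment of limited accuracy is described by an \emph{effect}: a self-adjoint operator $A$ on a complex Hilbert space $H$ with $0\le A\le I$. We write $E(H)$ for the set of effects and $A^\perp=I-A$ for the orthocomplement of $A$. That two experiments can be performed with one apparatus is expressed by \emph{coexistency}. By definition, $A\sim B$ means that
\[
A=E+G,\qquad B=F+G,\qquad E+F+G\le I
\]
for some effects $E,F,G$. This relation is symmetric. We study maps $\phi:E(H)\to E(H)$ such that
\begin{equation}\label{pres}
A\sim B\iff\phi(A)\sim\phi(B),\qquad A,B\in E(H).
\end{equation}

Moln\'ar \cite{Mol} determined, for $\dim H\ge3$, the bijections that satisfy (\ref{pres}) and also preserve the order in both directions. Geh\'er and \v Semrl \cite{GeS} found out when two effects coexist with the same effects, and went on to classify all bijections satisfying (\ref{pres}). Mori and \v Semrl \cite{MS} then showed that in finite dimensions continuity can take the place of bijectivity.

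\begin{theorem}[Mori and \v Semrl]\label{main}
Suppose that $2\le\dim H<\infty$ and that $\phi:E(H)\to E(H)$ is continuous and satisfies (\ref{pres}). Then, for some unitary or antiunitary operator $U$ on $H$, the map $\phi$ is either $A\mapsto UAU^*$ or $A\mapsto UA^\perp U^*$.
\end{theorem}

Examples in \cite{MS} show that the statement fails in infinite dimensions, and also when only the forward implication in (\ref{pres}) is assumed. It has recently been applied to quantum channels that preserve incompatibility \cite{CZ}.

The only earlier proof known to us is the original one. It uses both main theorems of \cite{GeS}. In dimension two, $\phi$ is shown to be bijective on the nonscalar effects, and the classification of bijective preservers is invoked. In higher dimensions Uhlhorn's theorem \cite{U} is followed by a separate analysis of block matrices.

Our purpose is to give a simpler proof. We follow $\phi$ only on the effects of rank one, and we write these as $P/(1+u)$, where $P$ is a rank one projection and $u\ge0$. For noncommuting $P$ and $Q$, coexistency then reads
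\[
\frac{P}{1+u}\sim\frac{Q}{1+v}\iff\tr PQ\le uv .
\]
This formula is used twice. It first shows that coexistency with a rank one effect can be destroyed by an arbitrarily small perturbation, which forces $\phi(tP)$ to be a multiple of $\phi(P)$ after a normalization. It then gives a functional equation from which the multiple and the preservation of $\tr PQ$ are obtained together, in every dimension. The classification of bijective preservers and Uhlhorn's theorem become unnecessary, and so do the planar surjectivity argument and the study of $\phi(P^\perp)$ in \cite[Steps 3.5 and 3.6]{MS}.

Two classical results will be used without proof.
\begin{itemize}
\item \emph{Invariance of domain} \cite[Theorem 2B.3]{Hat}. A continuous injection from an open subset of $\mathbb R^k$ into $\mathbb R^k$ is an open map. In particular, a $k$-dimensional ball admits no continuous injection into $\mathbb R^l$ with $l<k$.
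\item \emph{Wigner's theorem} (see \cite{Geh}). A bijection $P\mapsto P'$ of the set of rank one projections on $H$ with $\tr P'Q'=\tr PQ$ for all $P,Q$ has the form $P'=UPU^*$, where $U$ is unitary or antiunitary.
\end{itemize}

Everything else is proved below, but several ideas come from earlier work. Recognizing projections by a dimension count (Steps \ref{dim} and \ref{proj}) is the idea of \cite[Steps 3.1--3.4]{MS}; here convexity replaces the technical Lemmas 2.6--2.8 of that paper. The square in Step \ref{ray} and the closing connectedness argument also appear in \cite{MS}. The displayed formula is a form of Moln\'ar's criterion \cite[Lemma 2]{Mol}, which is used to identify a scalar function in both \cite{Mol} and \cite{MS}. The function $h_{a,b}$ below is a sum of two strength functions of Busch and Gudder \cite{BG}. Its use, and the content of Lemma \ref{sep}, come from \cite[Section 2]{GeS}; we shorten the proof by looking at the roots of a quadratic polynomial. For the standard facts (\ref{sum}) and Lemma \ref{basic}(a),(b), see \cite{GeS} and its references.

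The second section contains the linear algebra, and the third the proof of the theorem.

\section{Preliminary results}

Let $n=\dim H$. We identify $E(H)$ with a subset $E_n$ of the real vector space $H_n$ of hermitian $n\times n$ matrices. The set $P_n^1$ of rank one projections is a complex projective space, hence a compact connected manifold without boundary. We write $A<B$ if $B-A$ is positive definite. For $A\in E_n$ put
\[
A^\sim=\{B\in E_n: A\sim B\},\qquad [0,A]=\{M\in H_n:0\le M\le A\},
\]
\[
\kappa(A)=\dim\Ker A^\perp\cdot\dim\Ker A .
\]
Eliminating $E=A-G$ from the definition of coexistency gives
\begin{equation}\label{sum}
A^\sim=[0,A]+[0,A^\perp].
\end{equation}
In particular $A^\sim=(A^\perp)^\sim$. So the orthocomplementation satisfies (\ref{pres}), as do all unitary and antiunitary conjugations.

\begin{lemma}\label{basic}
Let $A,B\in E_n$.
\begin{itemize}
\item[(a)] If $AB=BA$, then $A\sim B$. The converse holds if $A$ is a projection.
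\item[(b)] If $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$ with respect to the same orthogonal decomposition, then $A\sim B$ if and only if $A_1\sim B_1$ and $A_2\sim B_2$.
\item[(c)] The set $A^\sim$ is convex and has dimension $n^2-2\kappa(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use (\ref{sum}) throughout. For (a), write $B=AB+A^\perp B$. If $A$ is a projection, then all elements of $[0,A]$ and $[0,A^\perp]$ commute with $A$. For (b), compress a decomposition of $B$ to the diagonal blocks, or take the direct sum of decompositions of $B_1$ and $B_2$.

In (c), the set $A^\sim$ is a sum of two convex sets containing $0$. Their linear spans consist of the hermitian matrices supported on $\Image A$ and on $\Image A^\perp$, respectively. With $p=\dim\Ker A^\perp$ and $q=\dim\Ker A$, the sum of these spans has dimension $(n-q)^2+(n-p)^2-(n-p-q)^2=n^2-2pq$.
\end{proof}

For distinct $a,b\in[0,1]$ and $0<s<1$, put $m=(1-s)a+sb\in(0,1)$ and
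\begin{equation}\label{h}
h_{a,b}(s)=\frac{ab}{m}+\frac{(1-a)(1-b)}{1-m}=1-\frac{s(1-s)(a-b)^2}{m(1-m)} .
\end{equation}
The two expressions agree because $(m-a)(b-m)=s(1-s)(a-b)^2$, and they show that $0\le h_{a,b}<1$. We also put $h_{a,a}=1$.

\begin{lemma}\label{test}
Let $A=\diag(a_1,\dots,a_n)\in E_n$ in an orthonormal basis $e_1,\dots,e_n$. Let $Q$ be the projection onto the span of $\sqrt s\,e_i+\sqrt{1-s}\,e_j$, where $i\ne j$ and $0<s<1$. Then for $0<t\le1$,
\[
tQ\sim A\iff t\le h_{a_i,a_j}(s),\qquad tQ^\perp\sim A\iff t\le h_{a_j,a_i}(s).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(a),(b) we may assume that $n=2$, $(i,j)=(1,2)$, and $A=\diag(a,b)$ with $a\ne b$. Positive matrices with sum $tQ$ are multiples of $Q$. Hence $tQ\sim A$ if and only if $t=\lambda+\mu$ for some $\lambda,\mu\ge0$ with $\lambda Q\le A$ and $\mu Q\le A^\perp$.

On a unit vector of $\Ker Q$ the quadratic form of $A-\lambda Q$ equals $m>0$. Thus $\lambda Q\le A$ if and only if
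\[
\det(A-\lambda Q)=ab-\lambda m\ge0 .
\]
In the same way, $\mu Q\le A^\perp$ if and only if $(1-a)(1-b)-\mu(1-m)\ge0$. This proves the first equivalence. The second follows because rotation through a right angle carries $Q^\perp$ to $Q$ and $\diag(a,b)$ to $\diag(b,a)$.
\end{proof}

\begin{corollary}\label{prod}
If $P,Q\in P_n^1$ do not commute and $u,v\ge0$, then
\[
\frac{P}{1+u}\sim\frac{Q}{1+v}\iff\tr PQ\le uv\iff\frac{P^\perp}{1+u}\sim\frac{Q^\perp}{1+v}.
\]
\end{corollary}

\begin{proof}
Put $s=\tr PQ$ and $r=1/(1+u)$. In a suitable basis, $P$ and $Q$ project onto the spans of $e_1$ and $\sqrt s\,e_1+\sqrt{1-s}\,e_2$. By Lemma \ref{test}, each of the two coexistency relations says that $1/(1+v)\le h_{r,0}(s)=u/(u+s)$, that is, $s\le uv$.
\end{proof}

\begin{lemma}\label{sep}
\leavevmode
\begin{itemize}
\item[(a)] If $a\ne b$ and $h_{a,b}=h_{c,d}$, then $(c,d)$ is $(a,b)$ or $(1-a,1-b)$.
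\item[(b)] If $A,B\in E_n$ coexist with the same rank one effects and $A$ is not scalar, then $B=A$ or $B=A^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $h_{a,b}<1$, we have $c\ne d$. By (\ref{h}), $s(1-s)/(1-h_{a,b}(s))$ is a quadratic polynomial in $s$. Its roots are the two real numbers at which the affine function $m(s)=(1-s)a+sb$ takes the values $0$ and $1$. So $(1-s)c+sd$ takes the values $0$ and $1$ at the same two points, in some order. It therefore equals $m(s)$ or $1-m(s)$ identically.

(b) By Lemma \ref{basic}(a), $A$ and $B$ commute with the same rank one projections, so they have the same eigenvectors. Write $2A-I=\diag(x_1,\dots,x_n)$ and $2B-I=\diag(y_1,\dots,y_n)$ in a common eigenbasis. If $x_i\ne x_j$, then Lemma \ref{test} and (a) give $(y_i,y_j)=\pm(x_i,x_j)$. Every index occurs in such a pair, so $y_i^2=x_i^2$ for all $i$. If $x_i=x_j$, then $e_i+e_j$ is an eigenvector, so $y_i=y_j$. Hence $y_iy_j=x_ix_j$ for all $i,j$, which means that $2B-I=\pm(2A-I)$.
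\end{proof}

\section{Proof of the main result}

Let $\phi$ be as in Theorem \ref{main}. The proof has five steps. The letters $P,Q,R$ always denote elements of $P_n^1$.

\begin{step}\label{dim}
We have $\kappa(\phi(A))=\kappa(A)$ for all $A\in E_n$.
\end{step}

\begin{proof}
Let $\mathcal O$ be the open subset of $H_n$ consisting of all nonscalar $C$ with $0<C<I/2$. Since $\phi(C)=\phi(D)$ implies $C^\sim=D^\sim$, Lemma \ref{sep}(b) shows that $\phi$ is injective on $\mathcal O$. By invariance of domain, $\phi$ maps $\mathcal O$ homeomorphically onto an open subset of $H_n$. By (\ref{pres}) it restricts to a homeomorphism
\[
A^\sim\cap\mathcal O\longrightarrow\phi(A)^\sim\cap\phi(\mathcal O).
\]
These sets are nonempty, since some element of $\mathcal O$ commutes with $A$. A nonempty relatively open subset of a $k$-dimensional convex set contains a $k$-dimensional ball and lies in a $k$-dimensional affine space. By invariance of domain again, $A^\sim$ and $\phi(A)^\sim$ have the same dimension, and Lemma \ref{basic}(c) applies.
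\end{proof}

\begin{step}\label{proj}
There is a continuous surjection $P\mapsto P'$ of $P_n^1$ onto itself such that either $\phi(P)=P'$ for all $P$, or $n\ge3$ and $\phi(P)=(P')^\perp$ for all $P$. Moreover, $P'$ and $Q'$ commute if and only if $P$ and $Q$ do.
\end{step}

\begin{proof}
Choose $R$ orthogonal to $P$. Let $p,q$ be the multiplicities of the eigenvalues $1,0$ of $\phi(P)$, and let $p_1,q_1$ be those of $\phi(P+\varepsilon R)$. For small $\varepsilon>0$, continuity gives $p_1\le p$ and $q_1\le q$, while Step \ref{dim} gives $pq=n-1$ and $p_1q_1=n-2$. Lowering $p$ or $q$ lowers their product by at least $\min\{p,q\}$. Hence $\min\{p,q\}=1$ and $\{p,q\}=\{1,n-1\}$, so $\phi(P)$ is a projection of rank $1$ or $n-1$. As $P_n^1$ is connected, the rank does not depend on $P$. This defines the continuous map $P\mapsto P'$.

The assertion on commutativity follows from Lemma \ref{basic}(a). In particular, $P'=Q'$ implies that $P=Q$ or $PQ=0$. So the map is locally injective, and hence open by invariance of domain. Its image is open and compact, and is therefore all of $P_n^1$.
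\end{proof}

\begin{step}\label{ray}
After replacing $\phi$ by $A\mapsto\phi(A)^\perp$ if necessary, $\phi(tP)$ is a nonzero multiple of $\phi(P)$ for all $P$ and all $0<t\le1$.
\end{step}

\begin{proof}
Let $0<t<1$. By Lemma \ref{basic}(a), $\phi(tP)$ commutes with $Q'$ exactly when $P$ commutes with $Q$. By Step \ref{proj}, $\phi(tP)$ therefore has the same eigenvectors as $P'$. Thus
\[
\phi(tP)=c\,\phi(P)+d\,\phi(P)^\perp,\qquad c\ne d,
\]
where the point $(c,d)$ of the square $[0,1]^2$ depends continuously on $(t,P)$. It is not a vertex, because $c\ne d$ and $\kappa(\phi(tP))=\kappa(tP)=0$.

Suppose that it is an interior point, so that $B=\phi(tP)$ satisfies $0<B<I$. Choose $r$ with $1-t<r<1$. Since $\kappa(\phi(rP))=0$, one of $\phi(rP)$ and $\phi(rP)^\perp$ is invertible; call it $A$. By the displayed formula for $r$ and for $t$, it commutes with $B$, and so $0<AB<A$. For all small $X\in H_n$ we get
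\[
B+X=(AB+X)+A^\perp B\in[0,A]+[0,A^\perp]=\phi(rP)^\sim .
\]
By continuity and (\ref{pres}), $tQ\sim rP$ for all $Q$ near $P$. This contradicts Corollary \ref{prod}, since $(1/r-1)(1/t-1)<1$ and $\tr PQ\to1$ as $Q\to P$.

As $(0,1)\times P_n^1$ is connected, all the points $(c,d)$ lie on one and the same open side of the square. They tend to $(1,0)$ as $t\to1$, so this side is $d=0$ or $c=1$. In the first case $\phi(tP)=c\,\phi(P)$, and in the second $\phi(tP)^\perp=(1-d)\phi(P)^\perp$.
\end{proof}

From now on $\phi$ is normalized in this way, and $P\mapsto P'$ is the map that Step \ref{proj} associates with the normalized $\phi$.

\begin{step}\label{trans}
We have $\phi(tP)=t\phi(P)$ and $\tr P'Q'=\tr PQ$ for all $P,Q$ and all $0<t\le1$.
\end{step}

\begin{proof}
By Step \ref{ray} we can write
\[
\phi\Big(\frac{P}{1+u}\Big)=\frac{\phi(P)}{1+g_P(u)},\qquad u\ge0,
\]
where $g_P(u)\ge0$ is continuous in $(P,u)$ and $g_P(0)=0$. Let $P,Q$ be noncommuting and $v>0$. In either case of Step \ref{proj}, Corollary \ref{prod} gives
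\[
\tr PQ\le uv\iff\tr P'Q'\le g_P(u)g_Q(v).
\]
The inequality on the right thus holds at $u=(\tr PQ)/v>0$ and fails for all smaller $u$. By continuity,
\begin{equation}\label{fe}
\tr P'Q'=g_P\Big(\frac{\tr PQ}{v}\Big)\,g_Q(v),\qquad v>0 .
\end{equation}
Noncommuting pairs are dense, so (\ref{fe}) holds for all $P,Q$. Taking $Q=P$ gives $g_P(1/v)g_P(v)=1$, and in particular $g_P(1)=1$ for every $P$. Taking $v=1$ now gives
\begin{equation}\label{tp}
\tr P'Q'=g_P(\tr PQ).
\end{equation}
It remains to show that each $g_P$ is the identity. Since $g_P(1/v)g_P(v)=1$, it suffices to do this on $[0,1]$.

Given $u\in[0,1]$, choose mutually orthogonal $Q_1,\dots,Q_n\in P_n^1$ such that the numbers $\tr PQ_i$ are $u,1-u,0,\dots,0$. By (\ref{tp}) the $Q_i'$ are mutually orthogonal too, so their sum is $I$ and
\[
g_P(u)+g_P(1-u)=\sum_i\tr P'Q_i'=1 .
\]
In particular $g_Q(1/2)=1/2$ for every $Q$. Comparing (\ref{fe}) and (\ref{tp}) for $v=1/2$ and $\tr PQ=u/2$, we obtain
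\[
g_P(u/2)=g_P(u)/2 .
\]
The set of fixed points of $g_P$ in $[0,1]$ thus contains $0$ and is invariant under $u\mapsto1-u$ and $u\mapsto u/2$. So it contains all dyadic rationals of $[0,1]$, and being closed, it is the whole interval.
\end{proof}

The surjection $P\mapsto P'$ preserves $\tr PQ$, so it is also injective. Wigner's theorem gives a unitary or antiunitary $U$ with $P'=UPU^*$. Replace $\phi$ by $A\mapsto U^*\phi(A)U$. Then either $\phi(tP)=tP$ for all $P$ and $0<t\le1$, or $n\ge3$ and $\phi(tP)=tP^\perp$ for all $P$ and $0<t\le1$.

\begin{step}
The map $\phi$ is now the identity.
\end{step}

\begin{proof}
Suppose that the second alternative holds, and let $A=\diag(1,0,\frac12,0,\dots,0)$. By Lemma \ref{basic}(a), $\phi(A)$ commutes with $P^\perp$ for every diagonal $P$, so $\phi(A)=\diag(b_1,\dots,b_n)$. Since $tQ\sim A$ if and only if $tQ^\perp\sim\phi(A)$, Lemma \ref{test} gives
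\[
h_{1,0}=h_{b_2,b_1}\qquad\text{and}\qquad h_{1,1/2}=h_{b_3,b_1}.
\]
By Lemma \ref{sep}(a), the first equation forces $b_1\in\{0,1\}$ and the second forces $b_1=1/2$, a contradiction.

Hence $\phi$ fixes all rank one effects. By (\ref{pres}) and Lemma \ref{sep}(b), each nonscalar effect $A$ satisfies $\phi(A)=A$ or $\phi(A)=A^\perp$. These two conditions split the nonscalar effects into disjoint relatively closed sets, of which the first is nonempty. The nonscalar effects are obtained by removing a segment from the convex set $E_n$ of dimension $n^2\ge4$, so they form a connected dense subset of $E_n$. Thus $\phi(A)=A$ for all nonscalar $A$, and by continuity for all $A$.
\end{proof}

Undoing the two normalizations, we find that the original map is $A\mapsto UAU^*$ or $A\mapsto(UAU^*)^\perp=UA^\perp U^*$. This proves Theorem \ref{main}.

\end{document}
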